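\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumitem,shuffle}
\usepackage[round]{natbib}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\setlist[enumerate]{label=(\roman*),itemsep=2pt}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Nbar}{\overline{\N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\W}{\mathbb{W}}
\newcommand{\Wt}{\widetilde{W}}
\newcommand{\dq}{\mathsf{d}}
\newcommand{\diff}{\mathrm{d}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cL}{\mathcal{L}}
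\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\br}[2]{\langle #1,#2\rangle}

\title{First-order convergence in total variation\\ for discretised signature expansions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Infinite linear expansions in the Brownian signature are simulated by keeping $M$ levels and interpolating the driving path along $N$ steps. Under a growth condition on the coefficients, Abi Jaber, Bastide, P\'echeul and Rey bounded the weak discretisation error by $N^{-1}$ for polynomial test functions and by $N^{-a/2}$ for $a$-H\"older ones. Under the same condition, we prove that at every fixed time the error is of order $N^{-1}$ for all measurable test functions of polynomial growth, and hence in total variation. No non-degeneracy is assumed, and the target may have a singular law. For H\"older test functions, the bound is uniform in $M$ and we determine its dependence on time. These rates are optimal. We deduce first-order rates for distribution functions, risk measures and option prices.

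\paragraph{keywords.} signatures, weak convergence rates, total variation, Malliavin calculus, small-ball estimates.
\end{abstract}

\section{Introduction}

The iterated integrals of a path, collected in its signature \citep{Chen}, are coordinates in which functionals of that path can be expanded. For Brownian motion extended by time, such expansions represent exactly the solutions of linear delay equations and a class of Gaussian Volterra processes \citep{AGH}, as well as log-prices in signature volatility models.

To simulate an expansion, one discards the high levels of the signature and evaluates the others on a piecewise linear path. Both errors were quantified by \citet*{ABPR}. Their weak discretisation rate is of first order for polynomial test functions, but deteriorates with the H\"older exponent otherwise. We show that, at a fixed time, the regularity of the test function has no effect on the rate.

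\subsection{Problem formulation}

Let $W$ be a $d$-dimensional Brownian motion and $\W_t$ the Stratonovich signature of $(s,W_s)_{s\le t}$. Let $\W_t(N)$ be its analogue for the linear interpolation of $W$ on the grid of step $T/N$, with $\W_t(\infty)\coloneqq\W_t$. Given coefficients $\ell_t^v\in\R^D$ indexed by words, set
\[
 X_t(M,N)\coloneqq\sum_{|v|\le M}\ell_t^v\,\W_t^v(N),\qquad X_t\coloneqq X_t(\infty,\infty),\qquad t\in[0,T].
\]
The only standing assumption is that of \citet{ABPR}: for some $C_*>0$ and $\varepsilon\in(0,1/2]$,
\begin{equation}\label{eq:growth}
 |\ell_t^v|\le C_*\,(\norm v!)^{\frac12-\varepsilon}\qquad\text{for all words $v$ and all } t\in[0,T],
\end{equation}
where $\norm v$ is the length of $v$ with the time letter counted twice. Their Theorem~3.9 states that, uniformly in $t$ and $M$,
\begin{equation}\label{eq:old}
 \big|\E\big[g(X_t(M,\infty))-g(X_t(M,N))\big]\big|\lesssim
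 \begin{cases}N^{-1},& g\text{ polynomial},\\ N^{-a/2},& g\text{ $a$-H\"older},\end{cases}
\end{equation}
with $N^{-a}$ in the second case at the grid points when $d=1$. They leave the sharpness of their H\"older rates open. This raises three questions.
\begin{enumerate}[label=\arabic*.]
 \item What is the weak rate for a H\"older test function, and how does it depend on $t$?
 \item Is there a rate for test functions that are only measurable?
 \item Does such a rate require a non-degeneracy condition on $X_t$?
\end{enumerate}

\subsection{The classical benchmark}

For a stochastic differential equation with smooth coefficients, the Euler scheme has weak order one for smooth test functions \citep{TT}. The same order holds for bounded measurable test functions under a uniform H\"ormander condition \citep{BT}. Other schemes are treated under ellipticity by \citet{BR} and under H\"ormander conditions by \citet{Rey}. For Lipschitz test functions, the condition can be weakened to the requirement that finitely many Lie brackets generate all the others; see \citet{Kusuoka} and \citet{CL}.

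For a fixed finite $M$, the truncated signature is a diffusion on a nilpotent group, and this theory suggests a first-order rate with a constant depending on $M$. The case $M=\infty$ lies outside it, for three reasons. First, brackets of all orders occur. Second, the full signature determines the path, so the laws of $\W_t$ and $\W_t(N)$ are mutually singular. Third, \eqref{eq:growth} is only an upper bound. It allows $X_t$ to have a singular law, and even when a density exists the inverse Malliavin covariance need not be integrable, as $X_t=W_t^2$ shows.

\subsection{Contributions}

\begin{itemize}
 \item \textbf{Measurable test functions.} For every $t\in(0,T]$, the laws of $X_t$ and $X_t(\infty,N)$ are at distance $O(N^{-1})$ in total variation, with any polynomial weight (Theorem~\ref{th:tv}). Nothing beyond \eqref{eq:growth} is assumed. The bound is uniform in $M$ when the law of $X_t$ is not singular.
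 \item \textbf{H\"older test functions.} The weak error is at most a constant times $t^{a/2}\min\{1,T/(Nt)\}$, uniformly in $t$ and $M$ (Theorem~\ref{th:holder}). Thus the rate $N^{-a/2}$ in \eqref{eq:old} can only be reached at times of order $1/N$.
 \item \textbf{Sharpness.} Both theorems are optimal, and uniformity in $M$ can fail for measurable test functions when the target is degenerate. We also show that the H\"older rates of \citet{ABPR} are sharp as bounds uniform in time (Proposition~\ref{prop:sharp}).
 \item \textbf{Applications.} At a fixed time, the discretisation term in the error bounds for distribution functions, Value-at-Risk, Expected Shortfall and option prices becomes $N^{-1}$ (Section~\ref{sec:applications}).
\end{itemize}

The proof refines the grid one point at a time. A new point modifies the path on a single step, and integrating by parts on that step is too expensive. We show that the modification can be reproduced, up to an error $e^{-K}$, by a Cameron--Martin shift on a neighbouring interval of fixed length. This shift costs $\exp(C\sqrt{K\log K})$, and its construction needs no non-degeneracy of the coefficients. The error is then removed exactly by inverting a Jacobian minor of maximal rank, wherever that minor exceeds $e^{-K/10}$. By analyticity, the minor is smaller than this with probability at most $C\exp(-cK^\beta)$, where
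\begin{equation}\label{eq:beta}
 \beta\coloneqq\frac{1+2\varepsilon}{2+2\varepsilon}>\frac12 .
\end{equation}
The probability outweighs the cost for every $\varepsilon>0$, so the contributions of all $K$ can be summed.

\subsection{Related literature}

The setting, the moment estimates and the strong rates that we use come from \citet{ABPR}. The rate $N^{-1}$ for expected signatures is due to \citet{NX}. Differentiating a signature amounts to inserting a letter, a fact developed systematically by \citet*{ARS}; we use it in Lemmas~\ref{lem:brackets} and~\ref{lem:rank}. Replacing one step at a time is Lindeberg's method, applied on a fixed nilpotent group by \citet{BB}, among others.

Recovering brackets from the fluctuations of a process is the idea behind the lemma of \citet{Norris} and its rough path version \citep{HP}. Integration by parts with a small residual in place of an exact inverse appears in \citet{HM}. Proposition~\ref{prop:transfer} combines these two ideas and tracks the cost through brackets of all orders. Localising on a Malliavin determinant is a standard way to bound total variation distances \citep{BCP,KZ}. It usually loses a power of the rate when the determinant has few negative moments, and Proposition~\ref{prop:transfer} is what avoids this loss here. Our small-ball lemma is a relative of the inequalities of \citet{CW} and \citet*{NSV}.

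\subsection{Outline and notation}

Section~\ref{sec:framework} sets up the framework, Section~\ref{sec:main} states the results and Section~\ref{sec:applications} applies them. The discretisation estimates are proved in Section~\ref{sec:proofs} and the remaining statements in Section~\ref{sec:extensions}. The appendix contains two lemmas on Gaussian series.

\paragraph{Notation.} We write $\Nbar\coloneqq\N\cup\{\infty\}$, and $[g]_a$ for the $a$-H\"older seminorm, $a\in(0,1]$. Constants $c,C>0$ may change from line to line. For $q\ge0$ and $\R^D$-valued random variables,
\[
 \dq_q(Y,Y')\coloneqq\sup\big\{|\E g(Y)-\E g(Y')| : g\text{ measurable},\ |g(x)|\le(1+|x|)^q\big\}.
\]
Thus $\dq_0$ is twice the total variation distance. When the moments of order $q$ are finite, the supremum may be restricted to $g\in C_c^\infty(\R^D)$.

\section{Framework}\label{sec:framework}

\subsection{Words and tensor series}

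Words are written in the letters $0,1,\dots,d$, where $0$ stands for time, and $\varnothing$ is the empty word. A word $v$ has length $|v|$, contains $n_0(v)$ zeros, and has degree $\norm v\coloneqq|v|+n_0(v)$. At most $(d+1)^n$ words have degree $n$. Tensor series are formal sums of words, multiplied by concatenation. The letter $i$, as a tensor, is written $e_i$, and $x\in\R^d$ is identified with $\sum_{i\ge1}x^ie_i$. We set $\br{\ell}{\mathbf x}\coloneqq\sum_v\ell^v\mathbf x^v$ and denote the shuffle product by $\shuffle$.

Let $\cL^1$ be the space of real tensor series that satisfy a bound of the form \eqref{eq:growth}. An extra factor $C^{\norm v}$ in that bound can be absorbed by decreasing $\varepsilon$. We use the following results of \citet{ABPR}. The space $\cL^1$ is stable under linear combinations and shuffles, the series defining $X_t(M,N)$ converge absolutely in every $L^p$, and products of such series are given by the shuffle product (their Proposition~3.2, Corollary~5.2 and Lemma~5.4). If $g$ is $a$-H\"older, or polynomial with $a=1$, then for every $p\ge1$ and uniformly in $t$, $M$ and $N$,
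\begin{align}
 \norm{g(X_t(\infty,N))-g(X_t(M,N))}_p&\le C\,r_M^a, \label{eq:strongM}\\
 \norm{g(X_t(M,\infty))-g(X_t(M,N))}_p&\le C\,N^{-a/2} \label{eq:strongN}
\end{align}
(their Theorems~3.3 and~3.5). Here $r_M\coloneqq B^M(M!)^{-\varepsilon}$ and $r_\infty\coloneqq0$, for a constant $B$ that may change from one statement to another.

\subsection{Discretised signatures}

For a piecewise linear path $w:[0,1]\to\R^d$, let $S_{0,s}=S_{0,s}(w)$ be the signature of $(r,w_r)_{r\le s}$. We set $S_{s,s'}\coloneqq S_{0,s}^{-1}S_{0,s'}$ for $s,s'$ in either order. Exchanging $s$ and $s'$ reverses each word and multiplies its coordinate by $(-1)^{|v|}$. A linear piece of duration $\tau$ and increment $x$ has signature $\exp(\tau e_0+x)$, and Chen's identity multiplies these together. Hence $|S^v_{s,s'}|\le C_w^{|v|}/|v|!$, with $C_w$ controlled by the total variation of $w$. Moreover,
\begin{equation}\label{eq:factorials}
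 |v|!\ge2^{-|v|}\sqrt{\norm v!},\qquad (n_1+\dots+n_k)!\le k^{n_1+\dots+n_k}\,n_1!\cdots n_k!.
\end{equation}
So, for $\ell\in\cL^1$, the map $w\mapsto\br{\ell}{S_{0,1}(w)}$ is entire on every finite-dimensional space of such paths.

A \emph{Gaussian polygon} is a piecewise linear path whose increments over its steps are independent, with laws $N(0,\sigma_l^2\mathrm{Id})$, where $\sigma_l^2$ is at most the duration $\tau_l$ of the step. The interpolation $W^\pi$ of $W$ along a partition $\pi$ is one, and so is the restriction of a Gaussian polygon to any interval.

\subsection{Moment estimates}

The next lemma extends Propositions~2.5 and~2.6 of \citet{ABPR} to arbitrary partitions, by the same argument.

\begin{lemma}[Moments of the signature]\label{lem:moments}
There is $C$, depending only on $d$, such that for every Gaussian polygon, every word $v$ and all $s,s'$,
\[
 \norm{S^v_{s,s'}}_2\le\frac{(C|s'-s|)^{\norm v/2}}{\sqrt{\norm v!}} .
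\]
\end{lemma}

\begin{proof}
We may take $s<s'$. The tensor $\E S_{s,s'}=\prod_l\E\exp(\tau_le_0+x_l)$ has non-negative coordinates, and
$\sum_u\E[S^u_{s,s'}]\,y^{\norm u}=\exp\{y^2\sum_l(\tau_l+d\sigma_l^2/2)\}$.
Therefore $\E S^u_{s,s'}\le((1+d/2)(s'-s))^n/n!$ when $\norm u=2n$. By the shuffle identity, $(S_{s,s'}^v)^2$ is a sum of at most $4^{|v|}$ coordinates of degree $2\norm v$.
\end{proof}

We only need Malliavin calculus in finite dimension. Let $\xi$ be a standard Gaussian vector in a Euclidean space $H$, and let $z$ be a deterministic parameter in a cube $\cZ$. For a smooth function $G(z,\xi)$, scalar or vector valued, set
\[
 \norm G_{k,p}\coloneqq\sup_{z\in\cZ}\ \sum_{|\alpha|+l\le k}\frac{\norm{\partial_z^\alpha\nabla^lG}_p}{\alpha!\,l!},
\]
where $\nabla$ is the gradient in $\xi$ and tensors carry the Hilbert--Schmidt norm. For an $H$-valued function $U$, write $\partial_UG\coloneqq\br{U}{\nabla G}$ and $\delta(U)\coloneqq\br U\xi-\operatorname{div}U$. Then $\E[\partial_UG]=\E[G\delta(U)]$ and $\delta(GU)=G\delta(U)-\partial_UG$. The following bounds hold with constants independent of $\dim H$:
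\begin{align}
 \norm{GG'}_{k,p}&\le\norm G_{k,p_1}\norm{G'}_{k,p_2}, && 1/p=1/p_1+1/p_2,\label{eq:product}\\
 \norm G_{k,p}&\le(e^2p)^{n/2}\norm G_2, && p\ge2,\ G\text{ a polynomial in $\xi$ of degree}\le n,\label{eq:hyper}\\
 \norm{\delta(U)}_{k-1,p}&\le C_{k,p}\norm U_{k,p}, && 1<p<\infty.\label{eq:meyer}
\end{align}
The first follows from the Leibniz rule and H\"older's inequality. The second follows from hypercontractivity and $\norm{\nabla^lG}_2\le n^{l/2}\norm G_2$. The third is a consequence of Meyer's inequalities. See \citet[Sections~1.4 and~1.5]{Nualart}.

\section{Main results}\label{sec:main}

Throughout, the coefficients satisfy \eqref{eq:growth}.

\subsection{Weak discretisation errors}

We call $X_t$ \emph{regular} if its law is not singular with respect to Lebesgue measure on $\R^D$, or if $D=1$ and $X_t$ is not almost surely constant. This notion is only needed when $M$ varies.

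\begin{theorem}[Measurable test functions]\label{th:tv}
Let $t\in(0,T]$ and $q\ge0$.
\begin{enumerate}
 \item There exists $C>0$, depending only on $\ell_t$, $t$, $T$ and $q$, such that
 \[
  \dq_q\big(X_t,X_t(\infty,N)\big)\le C\,N^{-1},\qquad N\in\N^*.
 \]
 \item If $X_t$ is regular, $C$ can be chosen so that
 \[
  \dq_q\big(X_t(M,\infty),X_t(M,N)\big)\le C\,N^{-1},\qquad M\in\Nbar,\ N\in\N^*.
 \]
\end{enumerate}
\end{theorem}

Part (i) also applies at each fixed $M$, since truncation preserves \eqref{eq:growth}. For H\"older test functions, the constant depends on the coefficients only through that bound.

\begin{theorem}[H\"older test functions]\label{th:holder}
Let $a\in(0,1]$. There exists $C>0$, depending only on $d,D,T,a,\varepsilon$ and $C_*$, such that for every $a$-H\"older function $g$,
\[
 \big|\E\big[g(X_t(M,\infty))-g(X_t(M,N))\big]\big|\le C\,[g]_a\,t^{a/2}\min\Big\{1,\frac{T}{Nt}\Big\},\qquad t\in(0,T],\ M\in\Nbar,\ N\in\N^*.
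\]
\end{theorem}

The right-hand side is always $O(N^{-a/2})$, and it is $O(N^{-1})$ for $t$ bounded away from $0$.

\subsection{Total errors and sharpness}

\begin{corollary}[Weak total error]\label{cor:total}\leavevmode
\begin{enumerate}
 \item If $g$ is $a$-H\"older, then uniformly in $t\in(0,T]$, $M\in\Nbar$ and $N\in\N^*$,
 \[
  \big|\E\big[g(X_t)-g(X_t(M,N))\big]\big|\le C\big(r_M^a+t^{a/2-1}N^{-1}\big).
 \]
 \item Fix $q\ge0$ and $t\in(0,T]$ such that $X_t$ is regular. With $\beta$ as in \eqref{eq:beta}, there exist $c,C>0$ such that
 \[
  \dq_q\big(X_t,X_t(M,N)\big)\le C\big(e^{-c(M\log M)^\beta}+N^{-1}\big),\qquad M,N\in\N^*.
 \]
\end{enumerate}
\end{corollary}

We do not know whether the truncation term in (ii) is optimal. The other rates are.

\begin{proposition}[Sharpness]\label{prop:sharp}
Let $T=D=1$ and $a\in(0,1]$.
\begin{enumerate}
 \item If $X_1$ is the L\'evy area of a planar Brownian motion, there exist $\lambda,c>0$ such that $|\E\cos(\lambda X_1)-\E\cos(\lambda X_1(\infty,N))|\ge c/N$ for all $N$.
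 \item If $d=1$, $X_t=W_t$ and $g(x)=|x|^a$, then at every midpoint $t$ of the grid the weak error is at least $c\,t^{a/2-1}N^{-1}$. At $t=1/(2N)$, the weak and strong errors are thus at least of order $N^{-a/2}$.
 \item For every $\varepsilon\in(0,1/2]$, there are coefficients satisfying \eqref{eq:growth} for which $X_1(\infty,N)=0$ and $\log\E|X_1(M,N)|^a=-a\varepsilon M\log M+O(M)$, uniformly in $N$. Hence the exponent $a\varepsilon$ in \eqref{eq:strongM} is sharp, for the weak as well as the strong error.
 \item There is $\ell\in\cL^1$ for which the laws of $X_1(N+1,\infty)$ and $X_1(N+1,N)$ are mutually singular for every $N$. Hence regularity cannot be dropped from Theorem~\ref{th:tv}(ii).
\end{enumerate}
\end{proposition}

\section{Applications}\label{sec:applications}

\subsection{Distribution functions and risk measures}

In Lemma~4.2 and Theorem~4.4 of \citet{ABPR}, the discretisation term for distribution functions and Value-at-Risk is $N^{-\theta a/2}$, $\theta<1$. For Expected Shortfall it is $N^{-a/2}$. At a fixed time, all three can be replaced by $N^{-1}$.

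\begin{corollary}[Distribution functions and risk measures]\label{cor:risk}
Fix $t\in(0,T]$ and $\theta,\alpha\in(0,1)$. Let $g$ be $a$-H\"older, or polynomial with $a=1$. Write $\zeta\coloneqq g(X_t)$ and $\zeta_{M,N}\coloneqq g(X_t(M,N))$.
\begin{enumerate}
 \item With $\epsilon\coloneqq r_M^{\theta a}$ and $\epsilon'\coloneqq C(r_M^{\theta a}+N^{-1})$, for all $x\in\R$, $M\in\Nbar$ and $N\in\N^*$,
 \[
  \Prob(\zeta\le x-\epsilon)-\epsilon'\le\Prob(\zeta_{M,N}\le x)\le\Prob(\zeta\le x+\epsilon)+\epsilon'.
 \]
 \item If $\zeta$ has a density bounded below by a positive constant near its $\alpha$-quantile $\mathrm{VaR}_\alpha[\zeta]$, then $|\mathrm{VaR}_\alpha[\zeta]-\mathrm{VaR}_\alpha[\zeta_{M,N}]|\le C(r_M^{\theta a}+N^{-1})$ for $M$ and $N$ large.
 \item If $g$ is H\"older, the Expected Shortfall satisfies $|\mathrm{ES}_\alpha[\zeta]-\mathrm{ES}_\alpha[\zeta_{M,N}]|\le C(r_M^a+N^{-1})$.
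\end{enumerate}
\end{corollary}

By (i), the distribution functions differ by $O(r_M^{\theta a}+N^{-1})$ at any point near which $\zeta$ has a bounded density. For $M=\infty$ no density is needed.

\subsection{Pricing with a signature volatility model}

\citet[Sections~4.4 and~7]{ABPR} show that if the volatility has coefficients in $\cL^1$ with exponent $\varepsilon$, then the log-price has coefficients in $\cL^1$ with any exponent $\varepsilon'<\varepsilon$. Their scheme is $X_t(M,N)$ for these coefficients. A put payoff is a Lipschitz function of the log-price, so Corollary~\ref{cor:total}(i) bounds the pricing error by
\[
 C\big(B^M(M!)^{-\varepsilon'}+t^{-1/2}N^{-1}\big),
\]
where their bound has $N^{-1/2}$. Digital options are covered by Corollary~\ref{cor:total}(ii), as soon as the log-price at maturity is not constant.

\section{Proofs of the discretisation estimates}\label{sec:proofs}

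\subsection{Reduction to a single step}\label{sec:setting}

Fix $t$ and $M$, and put $h\coloneqq T/(Nt)$. Let $\Wt^h$ be the restriction to $[0,1]$ of the interpolation of $W$ on $h\N$. By Brownian scaling, $X_t(M,N)$ has the law of $\ell_t^\varnothing+\sqrt t\,F(\Wt^h)$, where
\[
 F(w)\coloneqq\br{\ell}{S_{0,1}(w)},\qquad \ell^v\coloneqq\mathbf 1_{1\le|v|\le M}\;t^{(\norm v-1)/2}\,\ell_t^v .
\]
Likewise $X_t(M,\infty)$ corresponds to $F(W)\coloneqq\br\ell{\W_1}$. The new coefficients satisfy
\begin{equation}\label{eq:growth2}
 |\ell^v|\le A_0^{\norm v}(\norm v!)^{\frac12-\varepsilon},\qquad A_0\coloneqq(1\vee C_*)\sqrt{1\vee T}.
\end{equation}
Until the end of Section~\ref{sec:onestep}, constants depend on $\ell$ only through $d,D,A_0$ and $\varepsilon$. By Lemma~\ref{lem:moments} and \eqref{eq:hyper}, all moments of $F$ are bounded uniformly over Gaussian polygons. By \eqref{eq:strongN}, $F(\Wt^{h2^{-n}})\to F(W)$ in law.

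Fix $\vartheta\in(0,1/8]$ and let $h\le\vartheta$. A \emph{configuration} consists of a partition $\pi$ of $[0,1]$ with mesh at most $h$, a step $I_0$ of $\pi$, an interior point of $I_0$, and a \emph{window} $I$. The window is an interval adjacent to $I_0$, made of steps of $\pi$, with $\vartheta\le|I|\le2\vartheta$. One always exists on the longer side of $I_0$.

Let $H$ be the space of paths that start at $0$, are affine on each step and are constant on $I_0$, with the norm $(\int|\dot\gamma|^2)^{1/2}$. Let $H_I\subset H$ consist of those with $\dot\gamma=0$ outside $I$. A standard Gaussian vector $\xi$ in $H$ is a Gaussian polygon with Brownian increments on every step except $I_0$. Let $\phi$ be the ramp that rises linearly from $0$ to $1$ on $I_0$ and is constant on either side. Let $\psi$ be the tent supported on $I_0$ with value $1/2$ at the chosen interior point. We study the path
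\[
 w=\xi+x\phi+y\psi,\qquad z=(x,y)\in\cZ\coloneqq[-h^{1/3},h^{1/3}]^{2d},
\]
and regard $F$ and $S$ as functions of $(z,\xi)$. Taking $x\sim N(0,|I_0|\mathrm{Id})$ and $y=0$ gives $W^\pi$. Adding the interior point to $\pi$ amounts to taking an independent $y\sim N(0,\sigma^2\mathrm{Id})$, for some $\sigma^2\le|I_0|$.

On $I_0$ the path has two linear pieces. So for complex $z$ with coordinates at most $\lambda$ in modulus,
\begin{equation}\label{eq:onstep}
 |S^u_{s,s'}|\le C^{|u|}\,|I_0|^{n_0(u)}\,\lambda^{|u|-n_0(u)}/|u|!,\qquad s,s'\in I_0 .
\end{equation}
Lemma~\ref{lem:moments} and \eqref{eq:hyper} give \eqref{eq:Swindow} below, with $C$ depending only on $d$. Combining them with \eqref{eq:onstep}, Cauchy's estimates in $z$, Chen's identity and \eqref{eq:factorials} gives \eqref{eq:Sglobal}:
\begin{align}
 \norm{S^u_{s,s'}}_{4,p}&\le(Cp|s'-s|)^{\norm u/2}/\sqrt{\norm u!}, && s,s'\in I,\ p\ge2,\label{eq:Swindow}\\
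 \norm{S^u_{s,s'}}_{k,p}&\le C_{k,p}^{\norm u}/\sqrt{\norm u!}, && s,s'\in[0,1].\label{eq:Sglobal}
\end{align}
In particular, the contribution $F_n$ to $F$ of the words of degree $n$ satisfies
\begin{equation}\label{eq:Fn}
 \norm{F_n}_{k,p}\le C_{k,p}^n\,(n!)^{-\varepsilon},
\end{equation}
and all the norms $\norm F_{k,p}$ are bounded.

Let $V^+$ be the set of non-empty words whose last letter is not $0$. For $v\in V^+$, define the bracket $[v]$ recursively by $[i]\coloneqq e_i$ and $[jv]\coloneqq e_j[v]-[v]e_j$. Set
\[
 Y^v_s\coloneqq\br{\ell}{S_{0,s}\,[v]\,S_{s,1}}\in\R^D.
\]

\begin{lemma}[Inserted brackets]\label{lem:brackets}
For $v\in V^+$, $s,s'\in[0,1]$ and any Lipschitz path $\gamma$,
\begin{gather}
 \norm{Y^v_s}_{k,p}\le C_{k,p}^{\norm v}\,(\norm v!)^{\frac12-\varepsilon},\label{eq:Ybound}\\
 \partial_\gamma F=\sum_{i=1}^d\int_0^1Y^i_s\,\dot\gamma^i_s\,\diff s,\label{eq:derivative}\\
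 Y^v_{s'}=\sum_uS^u_{s,s'}\,Y^{uv}_s.\label{eq:expansion}
\end{gather}
The last series converges absolutely in every norm $\norm\cdot_{k,p}$.
\end{lemma}

\begin{proof}
The bracket $[v]$ is a signed sum of $2^{|v|-1}$ words of degree $\norm v$. So \eqref{eq:Ybound} follows from \eqref{eq:growth2}, \eqref{eq:Sglobal}, \eqref{eq:factorials} and $\sum_nC^n(n!)^{-\varepsilon}<\infty$. With $w^0_r\coloneqq r$, the signature solves $\diff S_{s,r}=\sum_{j\ge0}S_{s,r}e_j\,\diff w^j_r$, and \eqref{eq:derivative} is the variation of constants formula. The same equation gives
\[
 \diff\big(S_{s,r}[v]S_{s,r}^{-1}\big)=\sum_{j\ge0}S_{s,r}[jv]S_{s,r}^{-1}\,\diff w_r^j .
\]
By iteration, $S_{s,s'}[v]S_{s,s'}^{-1}=\sum_uS^u_{s,s'}[uv]$, a finite sum in each coordinate. Multiply by $S_{0,s}$ on the left and by $S_{s,1}$ on the right, and pair with $\ell$. The estimates that give \eqref{eq:Ybound} show that all the sums converge absolutely.
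\end{proof}

\subsection{Transfer to the window}

Let $\cU$ be the set of $H_I$-valued polynomials in $z$ and in the projection of $\xi$ onto $H_I$. The next proposition replaces a derivative in $z$ by a derivative along an element of $\cU$. It uses no lower bound on $F$.

\begin{proposition}[Approximate transfer]\label{prop:transfer}
There exists $C_0$, depending only on $d,D,A_0,\varepsilon$ and $\vartheta$, such that the following holds with $\Lambda(K)\coloneqq\exp(C_0\sqrt{K\log K})$. For every $K\ge2$, every configuration with $h\le1/\Lambda(K)$ and every coordinate $z_\mu$ of $z$, there is $U_\mu\in\cU$ such that
\begin{equation}\label{eq:transfer}
 \norm{U_\mu}_{4,32}+e^K\norm{\partial_{z_\mu}F-\partial_{U_\mu}F}_{4,32}\le\kappa\,\Lambda(K),
\end{equation}
with $\kappa=1$. If $x$ is frozen at $0$, so that the parameter is $z=y$, the same holds with $\kappa=h$.
\end{proposition}

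\begin{proof}
In this proof, $C$ does not depend on $K$, nor on the parameters $L$, $\lambda$ and $Q$ introduced below.

\emph{Step 1: seminorms.} Set $\nu_*\coloneqq2\lceil2K\rceil$ and $P\coloneqq64\nu_*$. For $0\le\nu\le\nu_*$, define $p_\nu$ by $1/p_\nu=1/64+\nu/P$, so that $p_\nu$ decreases from $64$ to $32$. Let
\[
 \cN_\nu(Y)\coloneqq\inf_{U\in\cU}\big\{\norm U_{4,p_\nu}+e^K\norm{Y-\partial_UF}_{4,p_\nu}\big\}.
\]
These seminorms decrease with $\nu$ and are bounded by $e^K\norm\cdot_{4,64}$. They are therefore subadditive along series that converge in that norm. Moreover, $\cN_\nu(\partial_\gamma F)\le|\gamma|_H$ for $\gamma\in H_I$. If $G$ is a real polynomial in the increments inside $I$, then $G\cU\subset\cU$, and \eqref{eq:product} gives
\begin{equation}\label{eq:module}
 \cN_{\nu+1}(GY)\le\norm G_{4,P}\,\cN_\nu(Y).
\end{equation}
For $n\ge1$, set
\[
 b_n^\nu\coloneqq\max\big\{\cN_\nu(Y_s^v)/\sqrt{n!} : s\in\pi\cap I,\ v\in V^+,\ \norm v=n\big\},
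\]
and let $\tilde b_n^\nu$ be the same maximum over the words whose first letter is not $0$. Put $b_0^\nu\coloneqq1$ and $b_{-1}^\nu\coloneqq0$. By \eqref{eq:Ybound},
\begin{equation}\label{eq:apriori}
 b_n^\nu\le e^KC^n.
\end{equation}

\emph{Step 2: a three-term inequality.} Let $1\le n\le K$, $L\in\N^*$ and $\lambda>0$, with $Lh\le\lambda^2\le\vartheta/4$. Given $s\in\pi\cap I$, move towards the farther end of $I$ and select points $s_0<\dots<s_L$ of $\pi\cap I$ with $s\in\{s_0,s_L\}$ and $\lambda^2/L\le s_l-s_{l-1}\le2\lambda^2/L$. Let $J\coloneqq[s_0,s_L]$, so that $\lambda^2\le|J|\le2\lambda^2$, and let $s'$ be the endpoint of $J$ other than $s$. For $i\in\{1,\dots,d\}$, put
\[
 \zeta_l^i\coloneqq w^i_{s_l}-w^i_{s_{l-1}},\qquad
 \Gamma_{i,u}\coloneqq\frac1{|J|}\sum_{l=1}^L\zeta^i_l\big(S^u_{s,s_l}-S^u_{s,s_{l-1}}\big)-\mathbf 1_{u=i},
\]
and let $\gamma\in H_I$ have derivative $e_i\mathbf 1_J/|J|$. For $v\in V^+$, \eqref{eq:derivative} and \eqref{eq:expansion} give
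\begin{align}
 Y_s^i&=\partial_\gamma F-\sum_{u\ne\varnothing}\Big(\frac1{|J|}\int_JS^u_{s,r}\,\diff r\Big)Y_s^{ui},\label{eq:id1}\\
 Y_s^{iv}&=\frac1{|J|}\sum_{l=1}^L\zeta_l^i\big(Y^v_{s_l}-Y^v_{s_{l-1}}\big)-\sum_{u\ne\varnothing}\Gamma_{i,u}\,Y_s^{uv},\label{eq:id2}\\
 Y_s^{0v}&=\frac1{s'-s}\Big(Y^v_{s'}-Y^v_s-\sum_{u\ne\varnothing,0}S^u_{s,s'}\,Y_s^{uv}\Big).\label{eq:id3}
\end{align}
We have $|\gamma|_H\le\lambda^{-1}$. For a letter $j\ge1$, $\Gamma_{i,j}=|J|^{-1}\sum_l\zeta_l^i\zeta_l^j-\mathbf 1_{i=j}$ is a centred polynomial of degree $2$ with variance at most $4/L$. Hence \eqref{eq:hyper} and \eqref{eq:Swindow} give
\[
 \norm{\zeta_l^i}_{4,2P}\le C\sqrt P\lambda,\qquad
 \norm{\Gamma_{i,j}}_{4,P}\le\frac{CP}{\sqrt L},\qquad
 \norm{\Gamma_{i,u}}_{4,P}\le\frac{CL\sqrt P}{\lambda}\,\frac{(C\sqrt P\lambda)^{\norm u}}{\sqrt{\norm u!}}\quad(\norm u\ge2).
\]
Apply \eqref{eq:module} to the three identities, with left-hand sides of degree $n$. The terms of degree $n+l$, $l\ge1$, come from at most $(d+1)^{l+2}$ words $u$, of degree $l$, $l+1$ and $l+2$ respectively. For them we use $(n+l)!\le n!\,l!\,(n+1)^l\le n!\,l!\,P^l$. With
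\[
 T_n^\nu\coloneqq\lambda^{-2}b_{n-2}^\nu+\lambda^{-1}b^\nu_{n-1}+\sum_{l\ge1}(CP\lambda)^l\,b^\nu_{n+l},
\]
identities \eqref{eq:id1} and \eqref{eq:id2} yield
\[
 \tilde b_n^{\nu+1}\le CPL^{-1/2}\,b_n^\nu+CLP\,T_n^\nu .
\]
In \eqref{eq:id3}, the only terms of degree $n$ on the right come from words $u$ made of two non-zero letters. Therefore $b_n^{\nu+2}\le CP\,\tilde b_n^{\nu+1}+CP\,T_n^\nu$, and altogether
\[
 b_n^{\nu+2}\le CP^2L^{-1/2}\,b_n^\nu+CLP^2\,T_n^\nu.
\]
Choose $L$ of order $P^4$, so that the first coefficient is at most $1/4$. Then choose $Q\coloneqq C_1P^6$, with $C_1$ so large that $Q$ exceeds $16$, $1/\vartheta$, $L$, $CLP^2$, $CP$ and the constant in \eqref{eq:apriori}. We obtain
\begin{equation}\label{eq:three}
 b_n^{\nu+2}\le\tfrac14b_n^\nu+Q\Big(\lambda^{-2}b_{n-2}^\nu+\lambda^{-1}b^\nu_{n-1}+\sum_{l\ge1}(Q\lambda)^l\,b^\nu_{n+l}\Big).
\end{equation}

\emph{Step 3: choice of the scales.} Let $m\coloneqq\lceil\sqrt{K/\log Q}\rceil\le K$, and set
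\[
 \mu_n\coloneqq5\max\{m+2-n,1\},\qquad B_n\coloneqq Q^{\mu_1+\dots+\mu_n},\qquad\lambda_n\coloneqq Q^{2-\mu_n},\qquad\Lambda_0\coloneqq Q^{5(m+1)},
\]
with $B_0\coloneqq1$ and $B_{-1}\coloneqq0$. Assume that $h\le\Lambda_0^{-2}$. For $1\le n\le m$, we have $Q^2/\Lambda_0\le\lambda_n\le Q^{-8}$, so \eqref{eq:three} applies with $\lambda=\lambda_n$. The sequence $(\mu_n)$ is non-increasing, and $\mu_{n+l}\le\mu_n-5$ for such $n$ and all $l\ge1$. Hence
\[
 Q\lambda_n^{-2}B_{n-2}\le Q^{-3}B_n,\qquad Q\lambda_n^{-1}B_{n-1}=Q^{-1}B_n,\qquad Q(Q\lambda_n)^lB_{n+l}\le Q^{1-2l}B_n .
\]
These terms sum to at most $B_n/4$. For $n>m$, we have $B_n\ge Q^{n+m^2}\ge e^KQ^n$, so $b_n^\nu\le B_n$ by \eqref{eq:apriori}. Consequently $\mathbf b_\nu\coloneqq\sup_{n\ge0}b_n^\nu/B_n$ satisfies
\[
 \mathbf b_0\le e^K,\qquad\mathbf b_{\nu+2}\le\max\{1,\mathbf b_\nu/2\}.
\]
Since $\nu_*/2\ge2K$, we get $\mathbf b_{\nu_*}\le1$. As $B_n\le\Lambda_0^n$, this gives
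\begin{equation}\label{eq:cost}
 \cN_{\nu_*}(Y_s^v)\le\Lambda_0^{\norm v}\sqrt{\norm v!},\qquad s\in\pi\cap I,\ v\in V^+.
\end{equation}

\emph{Step 4: the step $I_0$.} Let $s$ be the common endpoint of $I_0$ and $I$. The coordinate $z_\mu$ moves the path in a direction $\varphi e_i$, with $\varphi\in\{\phi,\psi\}$ and $\int|\dot\varphi|=1$. By Lemma~\ref{lem:brackets},
\[
 \partial_{z_\mu}F=\sum_uc_u(z)\,Y_s^{ui},\qquad c_u(z)\coloneqq\int_{I_0}S^u_{s,r}\,\dot\varphi_r\,\diff r,
\]
where $c_u$ is a deterministic polynomial. Let $\lambda\coloneqq1/(C_2\Lambda_0)$, with $C_2$ large, and assume that $h\le\lambda^3$. Then $\cZ\subset[-\lambda,\lambda]^{2d}$ and $|I_0|\le\lambda^2$. By \eqref{eq:onstep} on the polydisc of radius $2\lambda$ and Cauchy's estimates,
\[
 \norm{c_u}_{4,\infty}\le C\lambda^{-4}(C\lambda)^{\norm u}/\sqrt{\norm u!}.
\]
Multiplication by $c_u$ preserves $\cU$ and costs no integrability. So \eqref{eq:cost} gives
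\[
 \cN_{\nu_*}(\partial_{z_\mu}F)\le C\lambda^{-4}\Lambda_0\sum_{n\ge0}(C\lambda\Lambda_0)^n\sqrt{n+1}\le C\Lambda_0^5.
\]
Now freeze $x=0$, so that $\varphi=\psi$. If $u$ contains no zero, then $S^u_{s,r}$ is a multiple of $\psi_r^{|u|}$, and $c_u=0$ because $\psi$ vanishes at both ends of $I_0$. If $u$ contains a zero, \eqref{eq:onstep} provides an extra factor $h/\lambda^2$. The bound thus becomes $Ch\Lambda_0^7$.

Finally, $\log\Lambda_0\le5\sqrt{K\log Q}+10\log Q\le C\sqrt{K\log K}$. For $C_0$ large, the condition $h\le1/\Lambda(K)$ therefore implies all the assumptions made on $h$, and the two bounds imply \eqref{eq:transfer}.
\end{proof}

\subsection{Summation over the steps}\label{sec:onestep}

To prove both theorems at once, let $Z$ be an independent standard Gaussian vector in $\R^D$, and set $F^\eta\coloneqq F+\eta Z$ for $\eta\in[0,1]$. The calculus of Section~\ref{sec:framework} is now applied to $(\xi,Z)\in H\oplus\R^D$. This does not affect Proposition~\ref{prop:transfer}.

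\begin{proposition}[Weak error from a small-ball bound]\label{prop:core}
Fix $\eta\in[0,1]$, $h_0\in(0,\vartheta]$, $D_0\in\{1,\dots,D\}$ and numbers $\rho_j\ge0$, $j\ge0$, with $\rho_0=1$. Assume that, for every configuration with $h\le h_0$:
\begin{enumerate}[label=(\alph*)]
 \item the differential of $(z,\xi,Z)\mapsto F^\eta$ has rank at most $D_0$ everywhere;
 \item there are $\gamma_1,\dots,\gamma_{D_0}$ in the unit ball of $H\oplus\R^D$, orthogonal to $H_I$, such that the determinant $\Delta$ of the matrix $A\coloneqq(\partial_{\gamma_l}F^{\eta,i})_{i,l\le D_0}$ satisfies $\Prob(|\Delta|\le2e^{-j})\le\rho_j$ for all $j\ge1$ and $z\in\cZ$.
\end{enumerate}
Then, for every $q\ge0$ and $h>0$,
\[
 \dq_q\big(F(W)+\eta Z,\ F(\Wt^h)+\eta Z\big)\le C\,\cK\,h,\qquad\cK\coloneqq\sum_{j\ge1}\Lambda(10j)^4\big(\sqrt{\rho_{j-1}}+e^{-j}\big),
\]
where $C$ depends only on $d,D,A_0,\varepsilon,\vartheta,h_0$ and $q$.
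\end{proposition}

\begin{proof}
Since $\cK\ge1$ and the moments are bounded, we may assume that $h\le h_0$. Let $g\in C_c^\infty(\R^D)$ satisfy $|g(x)|\le(1+|x|)^q$, so that $\norm{g(F^\eta)}_4\le C$. Fix a configuration and set $f(z)\coloneqq\E[g(F^\eta)]$.

\emph{Step 1: localisation.} Let $\chi:\R\to[0,1]$ be smooth, equal to $0$ on $[-1,1]$ and to $1$ outside $[-2,2]$. Put
\[
 \omega_0\coloneqq0,\qquad\omega_j\coloneqq\chi(e^j\Delta),\qquad\chi_j\coloneqq\omega_j-\omega_{j-1},\qquad f_j(z)\coloneqq\E[g(F^\eta)\chi_j],\qquad j\ge1.
\]
Then $\chi_j$ is supported in $\{|\Delta|\ge e^{-j}\}$, and $\norm{\chi_j}_2\le\sqrt{\rho_{j-1}}$. Let $j_*$ be the largest $j\ge1$ with $h\le1/\Lambda(10j)$, or $0$ if there is none. Set $f^\flat\coloneqq\sum_{1\le j\le j_*}f_j$. Since $1\le h^2\Lambda(10(j_*+1))^2$, we have on $\cZ$
\begin{equation}\label{eq:remainder}
 |f-f^\flat|=\big|\E[g(F^\eta)(1-\omega_{j_*})]\big|\le C\sqrt{\rho_{j_*}}\le C\cK h^2.
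\end{equation}

\emph{Step 2: exact transfer.} Fix $1\le j\le j_*$ and write $\Lambda\coloneqq\Lambda(10j)$. Take $U_\mu$ from Proposition~\ref{prop:transfer} with $K=10j$, in either of its two cases. Let $R_\mu\coloneqq\partial_{z_\mu}F-\partial_{U_\mu}F$, so that $\norm{R_\mu}_{4,32}\le\kappa\Lambda e^{-10j}$. Define the correction
\[
 U'_\mu\coloneqq\omega_{j+1}\sum_{i,l\le D_0}(A^{-1})_{li}\,R^i_\mu\,\gamma_l .
\]
On $\{|\Delta|\ge e^{-j}\}$ we have $\omega_{j+1}=1$, so $\partial_{z_\mu}-\partial_{U_\mu+U'_\mu}$ annihilates the first $D_0$ coordinates of $F^\eta$ there. Their differentials are linearly independent on this set, and by (a) they span the differentials of the other coordinates. Hence
\[
 \partial_{z_\mu}F^\eta=\partial_{U_\mu+U'_\mu}F^\eta\qquad\text{on }\{|\Delta|\ge e^{-j}\}.
\]
For a smooth $G$ supported in this set, integration by parts gives
\begin{equation}\label{eq:ibp}
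 \partial_{z_\mu}\E[g(F^\eta)G]=\E[g(F^\eta)\,\cV_\mu G],\qquad\cV_\mu G\coloneqq\partial_{z_\mu}G+\delta\big(G(U_\mu+U'_\mu)\big).
\end{equation}
The function $\cV_\mu G$ is supported in the same set, so \eqref{eq:ibp} can be iterated. All the functions to which we apply it have derivatives bounded in every $L^p$, uniformly in $z$, which justifies these operations.

Next we show that derivatives falling on the cutoff are negligible. The field $U_\mu$ is constant in the directions $\gamma_l$, because they are orthogonal to $H_I$. Therefore
\[
 (\partial_{z_\mu}-\partial_{U_\mu})A_{il}=\partial_{\gamma_l}R_\mu^i .
\]
The entries of $A$ are bounded in every norm $\norm\cdot_{k,p}$. As functions of $\Delta$, the cutoff $\chi_j$ has a $k$-th derivative $O(e^{kj})$, and $\omega_{j+1}/\Delta$ has a $k$-th derivative $O(e^{(k+1)j})$. With $\Xi_\mu\coloneqq(\partial_{z_\mu}-\partial_{U_\mu})\chi_j$, the chain rule gives
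\begin{equation}\label{eq:small}
 \norm{U'_\mu}_{4,16}+\norm{\chi_jU'_\mu}_{4,16}+\norm{\Xi_\mu}_{3,16}\le Ce^{9j}\norm{R_\mu}_{4,32}\le C\kappa\Lambda e^{-j}.
\end{equation}
Let $\cV^0_\mu G\coloneqq\partial_{z_\mu}G+\delta(GU_\mu)$. Then
\[
 \cV_\mu(\chi_jG)=\chi_j\,\cV^0_\mu G+G\,\Xi_\mu+\delta(G\chi_jU'_\mu).
\]
Thus $n$ successive operators $\cV_\mu$ map $\chi_j$ to $\chi_jG_n+G_n'$, where $G_0=1$, $G'_0=0$ and, with $\mu$ the index used at each stage,
\[
 G_{n+1}=\cV_\mu^0G_n,\qquad G'_{n+1}=\cV_\mu G_n'+G_n\Xi_\mu+\delta(G_n\chi_jU'_\mu).
\]
By induction, using \eqref{eq:product}, \eqref{eq:meyer}, \eqref{eq:transfer}, \eqref{eq:small} and $\kappa\le1$,
\[
 \norm{G_n}_{4-n,16/n}\le C\kappa\Lambda^n,\qquad\norm{G_n'}_{4-n,16/n}\le C\kappa\Lambda^ne^{-j},\qquad1\le n\le4.
\]
H\"older's inequality then gives $|\partial_z^\alpha f_j|\le C\kappa\Lambda^4(\sqrt{\rho_{j-1}}+e^{-j})$ for $1\le|\alpha|\le4$. Summing over $j$ in each of the two cases, we obtain
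\begin{equation}\label{eq:derivatives}
 \sup_\cZ|\partial_z^\alpha f^\flat|\le C\cK\quad(1\le|\alpha|\le4),\qquad|\partial^2_{y_i}f^\flat(0,0)|\le C\cK h .
\end{equation}

\emph{Step 3: one replacement.} Let $x$ and $y$ be independent centred Gaussian vectors, with covariances that are multiples of the identity, chosen so that $w$ is a Gaussian polygon in one of the following two ways. Either the interior point is added to $\pi$, or $y=0$ and the variance of $x$ is at most $|I_0|$. All variances are then at most $h$, so $\Prob(z\notin\cZ)\le Ch^4$. By the Cauchy--Schwarz inequality, the event $\{z\notin\cZ\}$ contributes at most $Ch^2$ to the expectations below. On its complement we replace $f$ by $f^\flat$, using \eqref{eq:remainder}.

Expand $f^\flat$ at the origin to order three, with remainder $O(\cK|z|^4)$. The law of $z$ restricted to $\cZ$ is invariant under a change of sign of any coordinate. So in $f^\flat(x,y)-f^\flat(x,0)$ the only Taylor terms with non-zero mean are $\frac12\partial^2_{y_i}f^\flat(0,0)\,y_i^2$. By \eqref{eq:derivatives}, this proves the first bound below, and an expansion to order one proves the second:
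\begin{equation}\label{eq:onestep}
 |\E f(x,y)-\E f(x,0)|\le C\cK h^2,\qquad|\E f(x,0)-f(0,0)|\le C\cK h .
\end{equation}

\emph{Step 4: summation.} Let $\pi_h\coloneqq(h\N\cap[0,1))\cup\{1\}$. The laws of the Gaussian polygons $\Wt^h$ and $W^{\pi_h}$ differ only through the variance of the last increment. Passing from one to the other thus changes $\E g(F^\eta)$ by at most $C\cK h$, by the second bound in \eqref{eq:onestep} applied twice. Next, $\pi_{h/2}$ is obtained from $\pi_h$ by adding at most $1+1/h$ points, and each addition costs at most $C\cK h^2$. It follows that
\[
 \big|\E g\big(F(\Wt^h)+\eta Z\big)-\E g\big(F(\Wt^{h/2})+\eta Z\big)\big|\le C\cK h .
\]
Sum this bound along $h2^{-n}$, use the convergence in law to $F(W)$, and take the supremum over $g$.
\end{proof}

\subsection{H\"older test functions}

\begin{proof}[Proof of Theorem~\ref{th:holder}]
For $\eta\in(0,1]$, apply Proposition~\ref{prop:core} with $\vartheta=h_0=1/8$, $D_0=D$ and $(\gamma_l)$ the canonical basis of the factor $\R^D$. Condition (a) is automatic, and $\Delta=\eta^D$. So we can take $\rho_j=1$ for $j\le\log(2\eta^{-D})$ and $\rho_j=0$ otherwise. Since $\log\Lambda(K)=o(K)$, we get $\cK\le C\eta^{-a/2}$, that is,
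\begin{equation}\label{eq:smoothed}
 \dq_1\big(F(W)+\eta Z,\ F(\Wt^h)+\eta Z\big)\le C\eta^{-a/2}h .
\end{equation}
Let $g$ be $a$-H\"older. Without loss of generality $g(0)=0$, so that $|g(x)|\le[g]_a(1+|x|)$. Write $P_\eta g(x)\coloneqq\E g(x+\eta Z)$. Then $\norm{g-P_\eta g}_\infty\le C[g]_a\eta^a$ and $P_{2\eta}=P_\eta P_{\sqrt3\eta}$. Hence
\[
 g=P_1g+\sum_{n\ge1}P_{2^{-n}}\big(g-P_{\sqrt3\,2^{-n}}g\big),
\]
and the series converges uniformly. Applying \eqref{eq:smoothed} to each term gives
\[
 \big|\E g(F(W))-\E g(F(\Wt^h))\big|\le C[g]_a\,h\sum_{n\ge0}2^{-na/2}\le C[g]_a\,h .
\]
The left-hand side is also at most $C[g]_a$, by the moment bounds. It remains to undo the scaling: $x\mapsto g(\ell_t^\varnothing+\sqrt t\,x)$ has seminorm $t^{a/2}[g]_a$, and $h=T/(Nt)$.
\end{proof}

\subsection{Measurable test functions}\label{sec:measurable}

We now take $\eta=0$ and define the \emph{rank} of $F$ by
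\[
 D_0\coloneqq\max_w\ \dim\operatorname{span}\big\{Y^i_s(w) : 1\le i\le d,\ s\in[0,1]\big\},
\]
where $w$ ranges over piecewise linear paths. By \eqref{eq:derivative}, condition (a) of Proposition~\ref{prop:core} holds with this value. The next lemma provides the directions required in (b).

\begin{lemma}[A non-vanishing minor]\label{lem:rank}
Assume that $D_0\ge1$. After reordering the coordinates of $F$, there exist $\vartheta,h_0,c_0>0$ with the following property. Every configuration with $h\le h_0$ admits $\gamma_1,\dots,\gamma_{D_0}$ in the unit ball of $H$, orthogonal to $H_I$, such that $\norm\Delta_2\ge c_0$ for all $z\in\cZ$.
\end{lemma}

\begin{proof}
Let $w^*$ attain the maximum. By \eqref{eq:derivative} and the density of polynomials, the span at $w^*$ is generated by the vectors $\partial_\gamma F(w^*)$ with $\dot\gamma_s=e_is^n/n!$. So we can choose $D_0$ such directions $\gamma_l^*$, and reorder the coordinates, in such a way that $\Delta^*\coloneqq\det(\partial_{\gamma^*_l}F^i)_{i,l\le D_0}$ does not vanish at $w^*$.

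For such a direction, $s^n/n!$ is the coordinate of $S_{0,s}$ at the word $0^n$, and $\int_0^1S^u_{0,s}S^{u'}_{s,1}\diff s=S_{0,1}^{u0u'}$. Hence
\[
 \partial_\gamma F=\sum_{u,u'}\ell^{uiu'}\,\big\langle(0^n\shuffle u)\,0\,u',\ S_{0,1}\big\rangle .
\]
A word $v$ appears at most $|v|^{n+1}$ times in this sum, always with $\norm{uiu'}\le\norm v$. So each coordinate of $\partial_\gamma F$ has coefficients in $\cL^1$. By the shuffle identity, $\Delta^*=\br{\mathbf m}{S_{0,1}}$ for some $\mathbf m\in\cL^1$. Lemma~\ref{lem:support} shows that $3c_0\coloneqq\norm{\br{\mathbf m}{\W_1}}_2$ is positive.

Let $\mathbf a\coloneqq e_0+\frac12\sum_{i\ge1}e_i^2$. In each coordinate, a step of duration $\tau$ other than $I_0$ has expected signature $1+\tau\mathbf a+O(\tau^2)$, while $I_0$ has signature $1+O(h^{1/3})$. Therefore $\E S_{0,1}\to e^{\mathbf a}=\E\W_1$ coordinatewise as $h\to0$, uniformly over configurations and over $z$. By \eqref{eq:Sglobal} and dominated convergence,
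\[
 \E[(\Delta^*)^2]=\br{\mathbf m\shuffle\mathbf m}{\E S_{0,1}}\longrightarrow9c_0^2,
\]
with the same uniformity. So $\norm{\Delta^*}_2\ge2c_0$ for small $h$.

Define $\gamma_l\in H$ by letting $\dot\gamma_l$ vanish on $I_0\cup I$ and equal the mean of $\dot\gamma_l^*$ on every other step. It lies in the unit ball, is orthogonal to $H_I$, and satisfies $\int|\dot\gamma_l-\dot\gamma_l^*|\le2\vartheta+2h$. By \eqref{eq:Ybound} and \eqref{eq:derivative}, $\norm{\Delta-\Delta^*}_2\le C(\vartheta+h)$, with $C$ independent of $\vartheta$. Choose $\vartheta$, then $h_0$, small enough.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:tv}]
Let $F$ be the functional of Section~\ref{sec:setting} for $M=\infty$. It suffices to bound $\dq_q(F(W),F(\Wt^h))$, since the affine change of variables only affects the constant.

\emph{(i)} If $D_0=0$, then $F$ is constant on piecewise linear paths, and both laws are the same point mass. Otherwise, take the directions of Lemma~\ref{lem:rank}. Expand the determinant and group the terms by total degree. By \eqref{eq:Fn} and \eqref{eq:factorials}, for each $z$ we get $\Delta=\sum_nG_n$, where $G_n$ is a polynomial in $\xi$ of degree at most $n$ and $\norm{G_n}_2\le C^{n+1}(n!)^{-\varepsilon}$. By Lemma~\ref{lem:smallball}, condition (b) holds with
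\begin{equation}\label{eq:rho}
 \rho_j=C\exp(-cj^\beta),\qquad j\ge1.
\end{equation}
Since $\beta>1/2$ and $\log\Lambda(10j)=O(\sqrt{j\log j})$, the sum $\cK$ is finite. Proposition~\ref{prop:core} concludes.

\emph{(ii)} We first check that regularity implies $D_0=D$. If $D_0<D$, Sard's theorem shows that each $F(\Wt^h)$ takes its values in a Lebesgue null set. By (i), $F(W)$ lies almost surely in a countable union of these sets, so its law is singular. If moreover $D=1$, then $D_0=0$ and $F(W)$ is constant.

Let $F^{\le M}$ be the truncation of $F$, which also satisfies \eqref{eq:growth2}. A word longer than $M$ has degree larger than $M$, so \eqref{eq:Fn} gives
\begin{equation}\label{eq:tail}
 \norm{F-F^{\le M}}_{k,p}\le C\,r_M .
\end{equation}
Hence there is $M_0$ such that, for all $M\ge M_0$, the minor of $F^{\le M}$ in the same directions has $L^2$ norm at least $c_0/2$, in every configuration with $h\le h_0$. Condition (a) is automatic when $D_0=D$. So the argument for (i) applies to $F^{\le M}$, with constants independent of $M\ge M_0$. The finitely many $M<M_0$ are covered by (i).
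\end{proof}

\section{Proofs of the extensions}\label{sec:extensions}

\begin{proof}[Proof of Corollary~\ref{cor:total}]
Part (i) follows from \eqref{eq:strongM} with $N=\infty$ and Theorem~\ref{th:holder}.

For (ii), by Theorem~\ref{th:tv}(ii), it remains to bound $\dq_q(F(W),F^{\le M}(W))$, and we may assume that $M$ is large. Consider a configuration with $\pi=\pi_h$, $h\le h_0$ and $I_0$ the last step, and take $z=0$. For $\theta\in[0,1]$, set $F_\theta\coloneqq F^{\le M}+\theta(F-F^{\le M})$. Let $A_\theta$ and $\Delta_\theta$ be the corresponding matrix and determinant. As in the proof of Theorem~\ref{th:tv}(ii), $\Delta_\theta$ satisfies the small-ball bound \eqref{eq:rho}, uniformly in $\theta$ and $M$. Put
\[
 \omega\coloneqq\chi(e^j\Delta_\theta),\qquad U\coloneqq\sum_l\big(A_\theta^{-1}(F-F^{\le M})\big)_l\,\gamma_l .
\]
Then $\partial_\theta F_\theta=\partial_UF_\theta$ on the support of $\omega$. For $g\in C_c^\infty$ with $|g(x)|\le(1+|x|)^q$, \eqref{eq:meyer} and \eqref{eq:tail} give
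\[
 \big|\partial_\theta\E[g(F_\theta)\omega]\big|=\big|\E\big[g(F_\theta)(\partial_\theta\omega+\delta(\omega U))\big]\big|\le Ce^{2j}r_M .
\]
Therefore $|\E g(F(\xi))-\E g(F^{\le M}(\xi))|\le Ce^{2j}r_M+C\sqrt{\rho_j}$. By the second bound in \eqref{eq:onestep} and Theorem~\ref{th:tv}, letting $h\to0$ replaces $\xi$ by $W$. Finally, choose $j=\lceil\frac14\log(1/r_M)\rceil$, which is of order $M\log M$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:sharp}]
\emph{(i)} In terms of the grid increments $x_l$, we have $X_1(\infty,N)=\frac12\sum_{k<l}(x_k^1x_l^2-x_k^2x_l^1)$. Its second moment is $\frac14(1-1/N)$, against $\frac14$ for $X_1$. Since $|\cos y-1+y^2/2|\le y^4/24$, Theorem~\ref{th:tv} with $q=4$ shows that the difference of expectations is at least $(\lambda^2/8-C\lambda^4)/N$ in modulus. Take $\lambda$ small.

\emph{(ii)} At a midpoint, the interpolated path is centred Gaussian with variance $t-1/(4N)$. The weak error is thus a constant times $t^{a/2}-(t-1/(4N))^{a/2}$. By concavity, this is at least $a\,t^{a/2-1}/(8N)$.

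For the last two parts, take $d=1$ and $\ell\coloneqq e_0\shuffle\ell'-\ell'$ with $\ell'\in\cL^1$. The coordinate of the signature at the word $0$ equals $1$ at time $1$. So the shuffle identity gives, for all $N\in\N^*\cup\{\infty\}$,
\begin{equation}\label{eq:telescoping}
 X_1(\infty,N)=0,\qquad X_1(M,N)=-\sum_{|v|=M}\ell'^{\,v}\,\W_1^v(N).
\end{equation}

\emph{(iii)} Let $\ell'\coloneqq\sum_n(n!)^{1/2-\varepsilon}e_1^n$. Then $\ell$ satisfies \eqref{eq:growth} with the same $\varepsilon$, and $X_1(M,N)=-(M!)^{-1/2-\varepsilon}W_1^M$. The claim follows from $\log\E|W_1|^{aM}=\frac a2M\log M+O(M)$.

\emph{(iv)} For each $N$, choose a non-zero polynomial $p_N$ of degree at most $N$ with zero mean on each of the $N$ steps of the grid. The coordinate of the word $0^k10^{N-k}$ is the integral of $s^k(1-s)^{N-k}/(k!(N-k)!)$ against the path, and these polynomials form a basis. So we can define the part of $\ell'$ of length $N+1$ to represent $\int p_N\,\diff w$. We scale $p_N$ so that all coefficients are at most $1$ in modulus. By \eqref{eq:telescoping}, $X_1(N+1,N)=0$, whereas $X_1(N+1,\infty)$ is a non-degenerate Gaussian variable.
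\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:risk}]
By Theorem~\ref{th:tv}(i), the distribution functions of $\zeta$ and $\zeta_{\infty,N}$ differ by at most $C/N$. By \eqref{eq:strongM} and Markov's inequality with $(1-\theta)p\ge\theta$, we have $\Prob(|\zeta_{\infty,N}-\zeta_{M,N}|>\epsilon)\le C\epsilon$. This proves (i). It follows that, for small $\epsilon'$,
\[
 \mathrm{VaR}_{\alpha-2\epsilon'}[\zeta]-\epsilon\le\mathrm{VaR}_\alpha[\zeta_{M,N}]\le\mathrm{VaR}_{\alpha+\epsilon'}[\zeta]+\epsilon .
\]
Under the assumption of (ii), the quantile function of $\zeta$ is Lipschitz near $\alpha$, which gives (ii). For (iii), use the formula $\mathrm{ES}_\alpha[\zeta]=\min_x\{x+(1-\alpha)^{-1}\E(\zeta-x)^+\}$ of \citet{RU}. The function $(g-x)^+$ has seminorm at most $[g]_a$, so Theorem~\ref{th:holder} applies to it uniformly in $x$. The truncation error is bounded by \eqref{eq:strongM}, since $|(y-x)^+-(y'-x)^+|\le|y-y'|$.
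\end{proof}

\appendix

\section{Two lemmas on Gaussian series}

The first lemma is a support theorem for $\cL^1$. For finite linear combinations, related independence results are proved by \citet*{BJA}.

\begin{lemma}[Support]\label{lem:support}
Let $\mathbf m\in\cL^1$. If $\br{\mathbf m}{\W_1}=0$ almost surely, then $\br{\mathbf m}{S_{0,1}(w)}=0$ for every piecewise linear path $w$.
\end{lemma}

\begin{proof}
Let $\mathbf a\coloneqq e_0+\frac12\sum_{i\ge1}e_i^2$ and $\mathbf c\coloneqq e_0+\sum_{i\ge1}(e_i+e_i^2)$. A coordinate of degree $n$ of $\exp(R\mathbf c)$ is at most $\sum_{l\ge n/2}((2d+1)R)^l/l!\le C_R^{n+1}/\sqrt{n!}$. So $\br{\mathbf m}{\cdot}$ passes to coordinatewise limits of tensors dominated by a fixed $\exp(R\mathbf c)$.

Let $\gamma$ be piecewise linear, with increments $x_l$ over steps of durations $\tau_l$, and let $\mathcal E$ be the stochastic exponential of $\int\dot\gamma\cdot\diff W$. By It\^o's formula, $\frac{\diff}{\diff s}\E[\mathcal E_s\W_s]=\E[\mathcal E_s\W_s](\mathbf a+\dot\gamma_s)$. Hence
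\[
 \Big\langle\mathbf m,\prod_l\exp(\tau_l\mathbf a+x_l)\Big\rangle=\E\big[\mathcal E_1\br{\mathbf m}{\W_1}\big]=0 .
\]
By continuity, this remains true for all $\tau_l\ge0$ with sum $1$. The left-hand side is entire in the $x_l$. Differentiate at $x=0$ in the factors with $\tau_l=0$, and take linear combinations. This gives
\[
 \Big\langle\mathbf m,\prod_le^{\tau_l\mathbf a}P_l\Big\rangle=0
\]
whenever $\sum_l\tau_l=1$ and the $P_l$ are non-commutative polynomials in $e_1,\dots,e_d$. Finally, by the Lie--Trotter formula,
\[
 \exp(\tau e_0+x)=\lim_{n\to\infty}\Big[e^{\tau\mathbf a/n}\Big(1+\frac1n\Big(x-\frac\tau2\sum_{i\ge1}e_i^2\Big)\Big)\Big]^n
\]
coordinatewise, and the approximants are dominated by $\exp((2\tau+|x|)\mathbf c)$. Apply this to each linear piece of $w$.
\end{proof}

\begin{lemma}[Small balls]\label{lem:smallball}
Let $\xi$ be a standard Gaussian vector and $G=\sum_{n\ge0}G_n$, where $G_n$ is a real polynomial in $\xi$ of degree at most $n$. Assume that $\norm{G_n}_2\le C_1^{n+1}(n!)^{-\varepsilon}$ and $\norm G_2\ge c_0>0$. Then, with $\beta$ as in \eqref{eq:beta},
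\[
 \Prob(|G|\le e^{-K})\le C\exp(-cK^\beta),\qquad K\ge0,
\]
where $c,C>0$ depend only on $C_1$, $c_0$ and $\varepsilon$.
\end{lemma}

\begin{proof}
Let $\xi'$ be an independent copy of $\xi$, and set $\xi_\theta\coloneqq\xi\cos\theta+\xi'\sin\theta$. We use two classical results.
\begin{itemize}
 \item Reverse hypercontractivity \citep{Borell}, with both exponents equal to $1/2$. For Borel sets $\mathcal A,\mathcal B$ and $\theta\in[\pi/3,\pi/2]$,
 \[
  \Prob(\xi\in\mathcal A,\ \xi_\theta\in\mathcal B)\ge\Prob(\xi\in\mathcal A)^2\,\Prob(\xi\in\mathcal B)^2 .
 \]
 \item Cartan's estimate \citep[Chapter~I, Theorem~11]{Levin}. If $\varphi$ is holomorphic on $\{|\theta|\le11\}$, with $|\varphi(0)|=1$ and $|\varphi|\le e^b$ for some $b\ge1$, then for all real $K$ the set $\{\theta\in[-2,2]:|\varphi(\theta)|\le e^{-K}\}$ has Lebesgue measure at most $Ce^{-K/b}$.
\end{itemize}
The function $\varphi_n(\theta)\coloneqq G_n(\xi_\theta)$ is a trigonometric polynomial of degree at most $n$. Let $M_n$ be the sum of the moduli of its $2n+1$ coefficients. For real $\theta$, $\xi_\theta$ has the law of $\xi$, so hypercontractivity gives
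\[
 \norm{M_n}_p\le(2n+1)\,p^{n/2}\,C_1^{n+1}(n!)^{-\varepsilon},\qquad p\ge2.
\]
Let $R\ge1$. For $n\ge1$, take $p=2+R/n$. By Markov's inequality, $M_n\le e^n\norm{M_n}_p$ except with probability $e^{-2n-R}$. Moreover, $(2+R/n)^{n/2}\le2^n(1+R^{n/2}/\sqrt{n!})$. Thus, outside an event of probability at most $e^{-R}$, the series $\varphi\coloneqq\sum_n\varphi_n$ defines an entire function, and
\[
 \sup_{|\theta|\le11}|\varphi(\theta)|\le\sum_ne^{11n}M_n\le C+C\sum_n\frac{(C\sqrt R)^n}{(n!)^{1/2+\varepsilon}}\le\exp\big(CR^{1/(1+2\varepsilon)}\big).
\]
The last step uses $x^n/(n!)^s\le2^{-n}\exp(s(2x)^{1/s})$ with $s=1/2+\varepsilon$.

Let $\mathcal A\coloneqq\{|G|\ge c_0/2\}$. Since $\norm G_4\le C$, the Paley--Zygmund inequality gives $\Prob(\xi\in\mathcal A)\ge c$. On $\{\xi\in\mathcal A\}$, apply Cartan's estimate to $\varphi/\varphi(0)$. Together with reverse hypercontractivity and Fubini's theorem, this yields
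\[
 c\,\Prob(|G|\le e^{-K})^2\le\int_{\pi/3}^{\pi/2}\Prob\big(\xi\in\mathcal A,\ |G(\xi_\theta)|\le e^{-K}\big)\,\diff\theta\le e^{-R}+C\exp\big(-cKR^{-1/(1+2\varepsilon)}\big).
\]
For $K\ge1$, take $R=K^\beta$ and note that $1-\beta/(1+2\varepsilon)=\beta$. For $K\le1$ the claim is trivial.
\end{proof}

\end{document}
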